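\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hW}{\widehat W}
\title{The Poincar\'e Problem for Meromorphic Functions on Domains in Singular Stein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kajiwara and Sakai, every meromorphic function on a domain in a Stein manifold is a quotient of two holomorphic functions. We show that this fails for domains in normal Stein spaces of every dimension $n\geq 4$, already in the presence of one singular point, and that for $n\geq 6$ it fails even for locally Stein domains. We also give counterexamples on a covering of the regular part of a Stein threefold and on a holomorphically separable surface.
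\end{abstract}

\section{Introduction.}

{\bf 1.1.} The {\em Poincar\'e problem} for a connected complex manifold $D$ asks whether every meromorphic function on $D$ is a quotient of two holomorphic functions on $D$. The numerator and the denominator are not required to be coprime. Poincar\'e solved the problem for $\Co^2$ and Cousin for $\Co^n$. On a Stein manifold, or on a normal Stein space, a solution is provided by Cartan's Theorem A.

Unlike the Cousin problems, the Poincar\'e problem is solvable on {\em every} domain in $\Co^n$. More generally, Kajiwara and Sakai [KS] proved that it is solvable on every unramified domain over a Stein manifold. The reason is that meromorphic functions extend to the envelope of holomorphy, which is Stein.

\medskip\noindent
{\bf 1.2.} We consider the corresponding question in the presence of singularities:

\smallskip
{\em Let $D$ be a domain in a normal Stein space $X$. Is every meromorphic function on $D$ a quotient of holomorphic functions on $D$? Is this true at least if $D$ is locally Stein?}

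\smallskip\noindent
Here $D$ is called {\em locally Stein} if every point of $X$ has a neighbourhood whose intersection with $D$ is Stein. This question is the counterpart of the singular Levi problem, for which we refer to the survey [C]. As far as we know, it has not been decided, and neither has the Poincar\'e problem for holomorphically separable manifolds.

The argument of [KS] does not apply, because $D$ need not have an envelope of holomorphy (Grauert [G]). On the other hand, $L^2$ methods produce many holomorphic functions on domains which are locally Stein at their regular boundary points, see Forn\ae ss and Narasimhan [FN] and V\^aj\^aitu [V]. If $X$ has isolated singularities, then locally Stein domains in $X$ are Stein [AN], and the second question has a positive answer.

The work closest to ours is the recent paper of Kusakabe and Ohsawa [KO]. Using the C\oe ur\'e--Loeb bundle [CL], which Preda [P] had realized as an open subset of a Stein space, they construct a locally Stein domain in a normal Stein fourfold which is not Stein. Their results also imply that the Poincar\'e problem is not solvable on the ramified domain of Forn\ae ss [F2], because quotients of holomorphic $2$-forms separate its sheets and holomorphic functions do not. This obstruction cannot occur on a domain in a Stein space.

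\medskip\noindent
{\bf 1.3.} We answer both questions in the negative. For a connected complex manifold $D$, let ${\cal M}(D)$ be the field of meromorphic functions on $D$, and let ${\cal Q}(D)\subset{\cal M}(D)$ be the field of fractions of the ring $\cO(D)$ of holomorphic functions.

\begin{Th}\label{te1}
In each of the following cases there are a normal affine variety $X$ of dimension $n$ and a domain $D\subset\subset X$, contained in the regular part of $X$, such that the transcendence degree of ${\cal M}(D)$ over ${\cal Q}(D)$ is the cardinality of the continuum:
\begin{itemize}
\item[(a)] $n\geq 4$ is arbitrary and $X$ has exactly one singular point;
\item[(b)] $n\geq 6$ is arbitrary and $D$ is locally Stein.
\end{itemize}
\end{Th}

\begin{R}\label{re1}
{\rm (A) In case (a) the variety $X$ is the cone over a smooth rational projective variety. If the projective embedding is sufficiently ample, the vertex is a rational singularity, see [Ko, Proposition 3.13]. The conclusion remains true for the intersection of $D$ with any ball centered at the vertex.

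(B) In case (a) the domain $D$ contains a smooth closed hypersurface on which no nonzero function from $\cO(D)$ vanishes identically, see Section 3.5.

(C) A domain with ${\cal M}(D)\neq{\cal Q}(D)$ is not Stein. Thus for $n\geq 6$ case (b) strengthens the negative solution of the Levi problem given in [KO].}
\end{R}

If $D$ is not required to be an open subset of a Stein space, there are examples of smaller dimension.

\begin{Th}\label{te2}
\begin{itemize}
\item[(a)] For every $n\geq 3$ there are an $n$-dimensional normal Stein space and a connected infinite cyclic covering $D$ of its regular part such that ${\cal M}(D)\neq{\cal Q}(D)$.
\item[(b)] For every $n\geq 2$ there is a connected $n$-dimensional complex manifold $M$, on which holomorphic functions separate points and give local coordinates, such that ${\cal M}(M)\neq{\cal Q}(M)$.
\end{itemize}
\end{Th}

The bound in (b) is sharp, since open Riemann surfaces are Stein.

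\medskip\noindent
{\bf 1.4.} Theorems \ref{te1} and \ref{te2}(a) are deduced from a result about a covering of an elliptic surface. We now introduce the objects involved.

Let $\{F_1=0\}\subset\Pj^2$ be an irreducible cubic with a node, and identify its regular part with $\Co^*$. Choose a cubic $\{F_2=0\}$ which meets it at nine distinct regular points, two of which, $p_1$ and $p_2$, have different absolute values in $\Co^*$. (A union of three suitable lines will do.) Let $S$ be the blow-up of $\Pj^2$ at the nine points. The pencil $F_1+tF_2=0$ defines an elliptic fibration $t:S\to\Pj^1$. The projection from $p_1$ defines a morphism $\rho:S\to\Pj^1$ which has degree two on the fibres of $t$.

Set $N:=t^{-1}(\Delta)$, where $\Delta$ is a small disc about $0$ specified in Section 2.1. Let $r:W\to N$ be the universal covering. It is infinite cyclic, and the preimage of the nodal fibre is an infinite chain of smooth rational curves $C_j$, $j\in\Z$.

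Next, let $\cE\to B:=\Co\setminus\{0,1\}$ be the Legendre family of projective elliptic curves $v^2=u(u-1)(u-b)$. We have $B=\Hp/\Gamma$, where $\Hp$ is the upper half-plane and the monodromy group $\Gamma$ has finite index in $SL_2(\Z)$. Let $\cT\to\cE$ be the {\em universal vector extension}. We use the following two facts, see [MM, Chapter I].
\begin{itemize}
\item[(1)] $\cT$ is a smooth algebraic variety, and $\cT\to\cE$ is an algebraic bundle of affine lines.
\item[(2)] As a complex manifold over $B$, $\cT$ is the flat bundle with fibres $H_1(\cE_b,\Co)/H_1(\cE_b,\Z)\cong(\Co^*)^2$. That is, with $\zeta$ written as a row vector,
\begin{equation}\label{flat}
\cT=\bigl(\Hp\times(\Co^2/\Z^2)\bigr)/\Gamma,\qquad
\sigma\cdot(\tau,\zeta)=(\sigma\tau,\zeta\sigma^{-1}).
\end{equation}
\end{itemize}
The coordinate $u$ defines a morphism $\wp:\cT\to\Pj^1$. The maps $\rho$ and $\wp$ have finitely many critical values. Composing $\rho$ with an automorphism of $\Pj^1$, we assume that they have no common critical value. For an open set $B'\subset B$ we denote by $\cT_{B'}$ the part of $\cT$ over $B'$. All fibre products over $\Pj^1$ below are taken with respect to the maps induced by $\rho$ and $u$.

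\begin{Th}\label{te3}
There are a domain $B_0\subset\subset B$ and meromorphic functions $f_\alpha$ on $W$, $\alpha\in(0,\infty)$, with the following properties. Let $\hW$ be either $W$ or $W\times_{\Pj^1}\cT_{B_0}$, and let $\pi:\hW\to W$ be the natural projection. Then $\hW$ is a connected complex manifold. If $\cL$ is a holomorphic line bundle on $W$ such that
$$
\sup_{j}\ \deg\cL|_{C_j}<\infty ,
$$
then the functions $f_\alpha\circ\pi$ satisfy no nontrivial polynomial relation with coefficients in $H^0(\hW,\pi^*\cL)$.
\end{Th}

\begin{R}\label{re2}
{\rm (A) Infinite chains of compact curves are a well-known obstruction to the holomorphic convexity of coverings, see, e.g., Napier [N]. Here such a chain is used to bound the number of zeros of sections. The use of cones to produce counterexamples in Stein spaces goes back to Grauert [G]. Col\c toiu [C, Section 6] proposed obtaining locally Stein domains from non-Stein bundles which have a Stein base, a Stein fibre and a projective compactification. This is the role of $\cT$. That its fibres are Stein is an observation of Serre.

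(B) We do not decide the first question of Section 1.2 in dimensions $2$ and $3$, nor the second one in dimensions $3$, $4$ and $5$.}
\end{R}

\section{Proof of Theorem \ref{te1}.}

Here we take Theorem \ref{te3} for granted. Its proof, given in Section 3, uses from the present section only the description of $W$ in Section 2.1.

\medskip\noindent
{\bf 2.1.} We recall Kodaira's normal form of an elliptic surface near a reduced irreducible fibre with one node, see [K, Sections 8--10] or [BHPV, V.9--V.10]. There is a coordinate $q$ on the base, centered at $t=0$, such that for $\Delta=\{|q|<\varepsilon\}$ with any sufficiently small $\varepsilon<1$ the following holds. The surface $W$ is the union of the charts
$$
W_j=\{(x_j,y_j)\in\Co^2\ :\ |x_jy_j|<\varepsilon\},\qquad j\in\Z,
$$
glued by $x_{j+1}=1/y_j$, $y_{j+1}=x_jy_j^2$, and $q=x_jy_j$ on $W_j$. The covering group is generated by the map $\gamma$ which sends a point of $W_j$ to the point of $W_{j+1}$ with the same coordinates. The curve $C_j$ is the union of $\{y_j=0\}\subset W_j$ and $\{x_{j-1}=0\}\subset W_{j-1}$. It meets the other curves of the chain only at its two points of intersection with $C_{j\pm1}$, and
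\begin{equation}\label{inter}
C_j\cdot C_{j\pm1}=1,\qquad C_j\cdot C_j=-2 .
\end{equation}

On $W_i$ we have
\begin{equation}\label{xj}
x_j=q^{i-j}x_i\quad(j\leq i),\qquad 1/x_j=q^{j-i-1}y_i\quad(j>i).
\end{equation}
Hence each $x_j$ extends to a holomorphic map $W\to\Pj^1$, and $x_j\circ\gamma=x_{j-1}$. The map $(x_j,q)$ identifies $x_j^{-1}(\Co^*)$ with $\Co^*\times\Delta$. On compact subsets of $W$ the functions $1/x_j$ and $x_{-j}$ tend to zero geometrically as $j\to+\infty$.

The exceptional curves $\Sigma_1,\Sigma_2\subset S$ over $p_1,p_2$ are sections of the fibration. Therefore, for small $\varepsilon$,
$$
r^{-1}(\Sigma_k)=\bigcup_{j\in\Z}\{x_j=a_k(q)\},\qquad k=1,2,
$$
where $a_1,a_2$ are holomorphic functions without zeros on $\Delta$. Every automorphism of $\Co^*$ has the form $z\mapsto cz^{\pm1}$, so our choice of $p_1,p_2$ gives $|a_1(0)|\neq|a_2(0)|$. Interchanging the names of $\Sigma_1,\Sigma_2$ if necessary, we fix $\varepsilon$ so small that
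\begin{equation}\label{lam}
\lambda:=a_2/a_1\quad{\rm satisfies}\quad|\lambda|\geq c_0>1\quad{\rm on}\ \ \Delta
\end{equation}
for some constant $c_0$.

\medskip\noindent
{\bf 2.2.} The first step is to place the covering $W$ inside a projective manifold.

\begin{Lm}\label{embed}
Let $d\geq 0$ and $A:=\{s\in\Co:1<|s|<c_0\}\times\Co^d$. There are a smooth rational projective variety $Y$ of dimension $d+3$ and a biholomorphic map $\Phi$ of $W\times A$ onto an open subset $U\subset Y$. For every line bundle $L$ on $Y$, the degree of $\Phi^*L$ on $C_j\times\{a\}$ is independent of $j\in\Z$ and $a\in A$.
\end{Lm}
{\bf Proof.} It suffices to treat $d=0$ and then to multiply $Y$ by $\Pj^d$. Set
$$
R_j:=\frac{x_j-a_2(q)}{x_j-a_1(q)},\qquad
\Theta:=\prod_{j\geq1}R_j\cdot\prod_{j\leq0}\frac{R_j}{\lambda(q)}\ .
$$
By (\ref{xj}) the factors tend to $1$ geometrically on compact sets. So $\Theta$ is a meromorphic function on $W$ with divisor $r^*(\Sigma_2-\Sigma_1)$. From $R_j\circ\gamma=R_{j-1}$ we get $\Theta\circ\gamma=\lambda(q)\Theta$.

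Let $F:=\cO_S(\Sigma_1-\Sigma_2)$ and let $e$ be a rational section of $F$ with divisor $\Sigma_1-\Sigma_2$. Then $\theta:=\Theta\cdot r^*e$ is a holomorphic section of $r^*F$ without zeros. We regard it as a map from $W$ to the total space of $F$. This map satisfies $\theta\circ\gamma=\lambda(q)\theta$. The total space of $F$ is an open subset of the rational projective threefold $Y:=\Pj(F\oplus\cO_S)$. Define
$$
\Phi(z,s):=s\,\theta(z),\qquad z\in W,\quad 1<|s|<c_0 .
$$
This map is locally biholomorphic. If $\Phi(z,s)=\Phi(z',s')$, then $z'=\gamma^kz$ for some $k\in\Z$, and hence $s=\lambda(q(z))^ks'$. By (\ref{lam}) this forces $k=0$. Thus $\Phi$ is injective.

Finally, $\Phi(\cdot,s)$ is homotopic to the composition of $r$ with the zero section of $F$. So the degree in question equals the degree of $L$ on the copy of the nodal fibre in the zero section.\hfill$\Box$

\medskip\noindent
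{\bf 2.3.} Next we pass from sections to functions.

\begin{Lm}\label{disc}
Let $\hW$ be as in Theorem \ref{te3} and let $A$ be a connected complex manifold. Let $L$ be a holomorphic line bundle on $W\times A$ whose degree on $C_j\times\{a\}$ is independent of $j$, and let $\widehat L$ be its pullback to $\hW\times A$. Suppose that an open subset $D$ of the total space of $\widehat L^{-1}$ meets every fibre in a punctured disc centered at $0$, possibly of infinite radius. Then $D$ is connected, and the transcendence degree of ${\cal M}(D)$ over ${\cal Q}(D)$ is the cardinality of the continuum.
\end{Lm}
{\bf Proof.} The projection $D\to\hW\times A$ is open and surjective, and its base and fibres are connected. So $D$ is connected. The Laurent expansion along the fibres writes every $g\in\cO(D)$ as $\sum_{k\in\Z}g_k$ with $g_k\in H^0(\hW\times A,\widehat L^k)$.

Suppose that the pullbacks of the $f_\alpha$ to $D$ satisfy a nontrivial polynomial relation with coefficients in $\cO(D)$. These pullbacks are constant along the fibres. Hence the relation remains true when each coefficient $g$ is replaced by $g_k$. For suitable $k$ and $a\in A$, the new coefficients do not all vanish on $\hW\times\{a\}$. This contradicts Theorem \ref{te3} for $\cL=L^k|_{W\times\{a\}}$.

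Thus the pullbacks of the $f_\alpha$ are algebraically independent over ${\cal Q}(D)$. It remains to note that ${\cal M}(D)$ itself has the cardinality of the continuum.\hfill$\Box$

\medskip\noindent
{\bf 2.4. Proof of Theorem \ref{te1}(a).} Apply Lemma \ref{embed} with $d=n-4$. Choose a projectively normal embedding $Y\subset\Pj^m$, and let $X\subset\Co^{m+1}$ be the affine cone over $Y$. It is a normal variety of dimension $n$, and $X\setminus\{0\}$ is the complement of the zero section in $\cO_Y(-1)$. The set
$$
D:=\{\xi\in X\setminus\{0\}\ :\ [\xi]\in U,\ \|\xi\|<1\}
$$
is relatively compact in $X$ and consists of regular points. It satisfies the hypotheses of Lemma \ref{disc} with $\hW=W$ and $L=\Phi^*\cO_Y(1)$. So does its intersection with any ball centered at $0$. The vertex is a singular point, because $Y$ is not a projective space.\hfill$\Box$

\medskip\noindent
{\bf 2.5. Proof of Theorem \ref{te1}(b).} Apply Lemma \ref{embed} with $d=n-6$. Let $X_0\subset\Co^{m+1}$ be the cone over $Y$ as in Section 2.4, with coordinates $\xi_0,\dots,\xi_m$. It has dimension $n-2$. The map $X_0\setminus\{0\}\to Y\to S$ is a submersion, so its composition with $\rho$ has no critical value in common with $\wp$. Therefore
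$$
V:=(X_0\setminus\{0\})\times_{\Pj^1}\cT
$$
is a smooth algebraic variety of dimension $n$. It is connected, because $X_0\setminus\{0\}\to\Pj^1$ is an open surjective map with connected fibres. The group $\Co^*$ acts on $V$ through the first factor. By $b:V\to B$ we denote the natural projection.

We first embed $V$ in an affine variety. The map $\cE\to\Pj^1\times B$ is finite, so $\cT\to\Pj^1\times B$ is an affine morphism by (1) of Section 1.4. Its base change $V\to(X_0\setminus\{0\})\times B$ is affine as well. Hence the open sets $V_i:=\{\xi_i\neq0\}\subset V$ are affine.

Choose finitely many $\Co^*$-homogeneous generators of the algebra of regular functions on $V_i$. After multiplication by a high power of $\xi_i$, they become regular functions on $V$ of positive weight. Let $\Psi:V\to\Co^l$ be the map whose components are all these functions, for all $i$, together with $\xi_0,\dots,\xi_m$. Then $(b,\Psi)$ embeds $V_i$ as a closed subvariety of $\{\xi_i\neq0\}\subset B\times\Co^l$. So it identifies $V$ with a Zariski open subset of a closed subvariety of $B\times\Co^l$.

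Let $X$ be the normalization of this subvariety. It is a normal affine variety which contains $V$ as an open subset, and $(b,\Psi)$ extends to a finite map $X\to B\times\Co^l$. Set
$$
D:=\{p\in V\ :\ [\xi(p)]\in U,\ \ b(p)\in B_0,\ \ \|\Psi(p)\|<1\}.
$$
Then $D\subset\subset X$. The first two conditions define the complement of the zero section in the pullback of $\cO_Y(-1)$ to
$$
U\times_{\Pj^1}\cT_{B_0}\cong\hW\times A,\qquad \hW=W\times_{\Pj^1}\cT_{B_0}.
$$
Since the weights of $\Psi$ are positive, the third condition cuts out a punctured disc in each fibre. Thus Lemma \ref{disc} applies to $D$.

It remains to show that $D$ is locally Stein. The sets $b^{-1}(B')$, where $B'\subset B$ is a disc, form an open cover of $X$. Fix such a disc meeting $B_0$, and set $B'':=B'\cap B_0$. By (\ref{flat}), $\cT_{B''}\cong B''\times(\Co^*)^2$ is Stein.

The map $(t,\rho):N\to\Delta\times\Pj^1$ is finite, because it is proper and $\rho$ is nonconstant on each fibre of $t$ over $\Delta$, all of which are irreducible. Hence $N\times_{\Pj^1}\cT_{B''}$ is finite over $\Delta\times\cT_{B''}$, and so it is Stein. An unbranched covering of a Stein manifold is Stein [St]. Thus $W\times_{\Pj^1}\cT_{B''}$ is Stein, and so is its product with $A$.

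The complement of the zero section in a line bundle over a Stein manifold is Stein. Finally, $D\cap b^{-1}(B')$ is the subset of such a complement where $\|\Psi\|<1$. Therefore it is Stein, as required.\hfill$\Box$

\section{Proof of Theorem \ref{te3}.}

In Sections 3.1 and 3.2 we choose $B_0$ so that holomorphic functions on $\cT_{B_0}$ are constant on the fibres. In Sections 3.3 and 3.4 we deduce a vanishing theorem on $\hW$. The functions $f_\alpha$ are constructed in Section 3.5.

\medskip\noindent
{\bf 3.1.} Let ${\rm dist}$ denote the distance in the hyperbolic metric $|d\tau|/{\rm Im}\,\tau$ on $\Hp$. Let $\Omega_R$ be the open $R$-neighbourhood of the orbit $SL_2(\Z)\cdot i$. The generators $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ move $i$ by less than $1$, so $\Omega_R$ is connected for $R\geq1$. Set $\varphi(\tau):=({\rm Im}\,\tau)^{-1/2}$.

\begin{Lm}\label{green}
There is $R\geq2$ such that every function $h\in\cO(\Omega_R)$ with $|h|\leq e^{-\varphi}$ vanishes identically.
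\end{Lm}
{\bf Proof.} Fix a finite set $I$ of positive even integers such that
\begin{equation}\label{sum}
\sum_{a\in I}\frac{a-1}{(a+1)^2}\geq4 .
\end{equation}
For $a\in I$ let
$$
\sigma_a:=\begin{pmatrix}0&-1\\1&a\end{pmatrix},\qquad\sigma_a\tau=-\frac1{\tau+a}\ .
$$
For a word $w=(a_1,\dots,a_\ell)\in I^\ell$ put $\tau_w:=\sigma_{a_1}\cdots\sigma_{a_\ell}\,i$. The maps $\sigma_a$ send $\Pi:=\{\tau\in\Hp:|\tau|\leq1\}$ onto pairwise disjoint subsets of $\Pi$. Hence the points $\tau_w$, $w\in I^\ell$, are distinct and lie in $\Pi$.

The bottom row of $\sigma_{a_1}\cdots\sigma_{a_\ell}$ is $(d_{\ell-1},d_\ell)$, where $d_{-1}=0$, $d_0=1$ and $d_k=a_kd_{k-1}-d_{k-2}$. By induction $d_k\geq(a_k-1)d_{k-1}\geq d_{k-1}$. Therefore
\begin{equation}\label{phi}
\varphi(\tau_w)=|d_{\ell-1}i+d_\ell|\geq\prod_{k=1}^{\ell}(a_k-1).
\end{equation}
If $wa$ denotes the word $w$ followed by $a$, then
$$
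{\rm dist}(\tau_w,\tau_{wa})={\rm dist}(i,i+a)=:\delta_a,\qquad
e^{\delta_a}\leq2\cosh\delta_a=2+a^2\leq(a+1)^2 .
$$
For a positive harmonic function on a hyperbolic disc of radius $R$, the Harnack inequality bounds the ratio of its value at distance $\delta<R$ from the center to its value at the center from below by
$$
\frac{\tanh(R/2)-\tanh(\delta/2)}{\tanh(R/2)+\tanh(\delta/2)}\ .
$$
This expression tends to $e^{-\delta}$ as $R\to\infty$. We fix $R\geq2$ so large that it is at least $\frac12(a+1)^{-2}$ for $\delta=\delta_a$ and all $a\in I$.

Choose an integer $k$ with ${\rm dist}(i+k,\Pi)>R$. Let $G>0$ be the Green function of $\Omega_R$ with pole $i+k$. It is harmonic on the disc of radius $R$ about each $\tau_w$. Hence $G(\tau_{wa})\geq\frac12(a+1)^{-2}G(\tau_w)$. Together with (\ref{sum}) and (\ref{phi}) this gives
$$
\sum_{w\in I^\ell}G(\tau_w)\varphi(\tau_w)\geq
G(i)\left(\sum_{a\in I}\frac{a-1}{2(a+1)^2}\right)^{\ell}\geq2^\ell G(i).
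$$
Hyperbolic discs of a fixed small radius about the points of $SL_2(\Z)\cdot i$ are pairwise disjoint. On the disc about $\tau_w$ we have $G\varphi\geq cG(\tau_w)\varphi(\tau_w)$ with $c>0$ independent of $w$, again by the Harnack inequality. Since $\ell$ is arbitrary,
\begin{equation}\label{div}
\int_{\Omega_R}G\varphi\,d\mu=\infty ,
\end{equation}
where $\mu$ is the hyperbolic area.

Suppose now that $h\not\equiv0$. The function $\varphi$ is subharmonic, and its Riesz measure is a positive multiple of $\varphi\,d\mu$, because its Euclidean Laplacian equals $\frac34\varphi\cdot({\rm Im}\,\tau)^{-2}$. It has the superharmonic majorant $-\log|h|$, and hence a least harmonic majorant $\psi$. By the Riesz decomposition theorem, see [AG, Sections 3.6 and 4.4], the Green potential of the Riesz measure of $\varphi$ equals $\psi-\varphi$. In particular, it is finite at $i+k$. This contradicts (\ref{div}).\hfill$\Box$

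\medskip\noindent
{\bf 3.2.} Let $\Omega:=\Omega_R$ with $R$ as in Lemma \ref{green}. Since $\Gamma$ has finite index in $SL_2(\Z)$, the image of $\Omega$ in $B$ is relatively compact. As $B_0$ we take any relatively compact domain in $B$ which contains the closure of this image. We write $T:=\cT_{B_0}$.

The first bundles with a Stein base and a Stein fibre having the following property were found by Skoda [Sk]. For bundles with fibre $(\Co^*)^2$ over annuli, the property was studied by Zaffran [Z], also through the decay of Laurent coefficients.

\begin{Lm}\label{liou}
Every holomorphic function on $T$ is constant on the fibres of $T\to B_0$.
\end{Lm}
{\bf Proof.} Using (\ref{flat}), expand such a function as
$$
g(\tau,\zeta)=\sum_{m\in\Z^2}g_m(\tau)e^{2\pi i\,\zeta m},
$$
where $m=(m_1,m_2)^{t}$ is a column vector and $\tau$ lies over $B_0$. The invariance of $g$ means that $g_{\sigma m}(\sigma\tau)=g_m(\tau)$ for $\sigma\in\Gamma$. The norm
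$$
\|m\|_\tau:=|m_1-\tau m_2|\,\varphi(\tau)
$$
satisfies $\|\sigma m\|_{\sigma\tau}=\|m\|_\tau$ for all $\sigma\in SL_2(\Z)$.

Choose a compact set $K\subset\Hp$ lying over $B_0$ with $\Omega\subset\Gamma K$. The function $g$ is entire in $\zeta$. So by the Cauchy inequalities $\max_K|g_m|$ decays faster than any exponential of $|m|$. Thus there is $C>0$ such that
$$
|g_m(\tau)|\leq Ce^{-\|m\|_\tau}
$$
for all $m$ and all $\tau\in K$. By invariance, the same estimate holds for all $m$ and all $\tau\in\Omega$.

Let $m\neq0$. Write $m=\sigma\,(k,0)^{t}$ with $\sigma\in SL_2(\Z)$ and $k\geq1$. Since $\sigma\Omega=\Omega$, the function $h(\tau):=C^{-1}g_m(\sigma\tau)$ is holomorphic on $\Omega$, and $|h|\leq e^{-k\varphi}\leq e^{-\varphi}$. By Lemma \ref{green}, $g_m=0$ on $\Omega$. So $g$ is constant on the fibres over a nonempty open subset of $B_0$. As $T$ is connected, it is constant on all fibres.\hfill$\Box$

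\medskip\noindent
{\bf 3.3.} Let $\hW=W\times_{\Pj^1}T$. The maps $\rho\circ r$ and $\wp$ have no common critical value, so $\hW$ is a manifold of dimension $4$.

Let us check that it is connected. It is a bundle of affine lines over $W':=W\times_{\Pj^1}\cE|_{B_0}$. The projection $W'\to W\times B_0$ is a base change of the double covering $\cE\to\Pj^1\times B$, so it is both open and closed. Hence it maps each connected component of $W'$ onto $W\times B_0$. Its fibres over the points where $\rho\circ r=\infty$ consist of one point. So $W'$ is connected, and therefore $\hW$ is connected.

Set $\widehat C_j:=\pi^{-1}(C_j)$. This set has pure dimension $3$, whereas the fibres of $\pi$ are fibres of $\wp|_T$ and have dimension $2$. In particular, different sets $\widehat C_j$ have no common irreducible component. The map $\pi$ is a submersion over all but finitely many points of $C_j$. Hence the divisor $\pi^*C_j$ is reduced. The last two assertions are obvious if $\hW=W$.

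\begin{Lm}\label{neg}
Let $\hW$ be either of the manifolds of Theorem \ref{te3}. If $\cN$ is a line bundle of degree at most $-2$ on $C_j$, then every holomorphic section $h$ of $\pi^*\cN$ on $\widehat C_j$ is zero.
\end{Lm}
{\bf Proof.} This is clear for $\hW=W$, so let $\hW=W\times_{\Pj^1}T$. The map $\rho\circ r:C_j\to\Pj^1$ has degree two, and $C_j\cong\Pj^1$. So there is a nonzero section $\kappa$ of $\cN^{-1}$ which vanishes at the points where $\rho\circ r=\infty$. Consider the holomorphic function $g:=h\cdot\pi^*\kappa$ on $\widehat C_j$.

The projection $\widehat C_j\to T$ is finite. Outside two fibres of $\wp$ it is a two-sheeted unbranched covering. There the sum and the product of the two values of $g$ are holomorphic functions, and they are locally bounded on $T$. So they extend holomorphically to $T$. By the choice of $\kappa$ and continuity, the extensions vanish on $\wp^{-1}(\infty)$.

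This set meets every fibre of $T\to B_0$. By Lemma \ref{liou}, both extensions are zero. Hence $g$, and with it $h$, vanishes outside finitely many fibres of $\pi$. These fibres are nowhere dense in $\widehat C_j$, so $h=0$.\hfill$\Box$

\medskip\noindent
{\bf 3.4.} Now we use the fact that the chain $\{C_j\}$ is infinite.

\begin{Lm}\label{van}
Let $\cN$ be a holomorphic line bundle on $W$ with $\deg\cN|_{C_j}\leq-2$ for all sufficiently large $j$. Then $H^0(\hW,\pi^*\cN)=0$.
\end{Lm}
{\bf Proof.} Suppose that $h$ is a nonzero section. Let $\nu_j\geq0$ be the least of its orders of vanishing along the irreducible components of $\widehat C_j$. This number is finite, since $\hW$ is connected. Consider the locally finite divisor $E:=\sum_j\nu_jC_j$ on $W$.

The divisors $\pi^*C_j$ are reduced and have no common components. Hence $h$ defines a holomorphic section of $\pi^*(\cN(-E))$ which does not vanish identically on any $\widehat C_j$. By Lemma \ref{neg} and (\ref{inter}),
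$$
\deg\cN|_{C_j}-(\nu_{j-1}-2\nu_j+\nu_{j+1})\geq-1\qquad{\rm for\ all}\ \ j .
$$
Thus $\nu_{j+1}-\nu_j\leq\nu_j-\nu_{j-1}-1$ for all large $j$. It follows that $\nu_j\to-\infty$ as $j\to+\infty$, which is impossible.\hfill$\Box$

\medskip\noindent
{\bf 3.5. Proof of Theorem \ref{te3}.} For $\alpha>0$ and $j\geq1$ let $k_j(\alpha):=\lceil j^\alpha\rceil$, and define
\begin{equation}\label{falpha}
f_\alpha:=\sum_{j=1}^{\infty}\frac1{x_j^{k_j(\alpha)}-1}\ .
\end{equation}
By (\ref{xj}), on each compact subset of $W$ all but finitely many terms are holomorphic, and they decay geometrically. So $f_\alpha$ is meromorphic on $W$.

For $|\omega|=1$, the curve $\{x_j=\omega\}$ meets the chain at exactly one point. This point lies on $C_j$ only, and the intersection is transversal. These curves are pairwise disjoint, because $x_j=qx_{j+1}$ and $|q|<1$. Hence the polar divisor of $f_\alpha$ is the smooth reduced curve
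$$
Z_\alpha:=\bigcup_{j\geq1}\{x_j^{k_j(\alpha)}=1\},\qquad{\rm and}\qquad
Z_\alpha\cdot C_j=k_j(\alpha)\quad(j\geq1).
$$
Near $Z_\alpha$ the function $1/f_\alpha$ is holomorphic and defines $Z_\alpha$. We write $\widehat f_\alpha:=f_\alpha\circ\pi$.

Let $\alpha_1<\dots<\alpha_m$, and let $P$ be a nonzero polynomial in $m$ variables with coefficients in $H^0(\hW,\pi^*\cL)$. We prove by induction on $m$ that the meromorphic section $P(\widehat f_{\alpha_1},\dots,\widehat f_{\alpha_m})$ is not zero. For $m=0$ there is nothing to prove.

Let $m\geq1$. Denote by $e$ the total degree of $P$ and by $\ell$ its degree in the last variable. Suppose that
\begin{equation}\label{rel}
P(\widehat f_{\alpha_1},\dots,\widehat f_{\alpha_m})=\sum_{i=0}^{\ell}h_i\,\widehat f_{\alpha_m}^{\ i}=0 ,
\end{equation}
where the $h_i$ are polynomials in $\widehat f_{\alpha_1},\dots,\widehat f_{\alpha_{m-1}}$. By the induction hypothesis $h_\ell\neq0$. In particular, $\ell\geq1$.

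Let $Z':=Z_{\alpha_1}\cup\dots\cup Z_{\alpha_{m-1}}$, and let $Z''$ be the union of the components of $Z_{\alpha_m}$ not contained in $Z'$. We regard $Z'$ and $Z''$ as reduced divisors. They are disjoint. Each $h_i$ is a holomorphic section of $\pi^*(\cL(eZ'))$. Near $\pi^{-1}(Z'')$ the relation (\ref{rel}) gives
$$
h_\ell=-\sum_{i<\ell}h_i\,(1/\widehat f_{\alpha_m})^{\ell-i},
$$
so $h_\ell$ is divisible there by the pullback of a defining function of $Z''$. Thus $h_\ell$ is a nonzero holomorphic section of $\pi^*\cN$, where $\cN:=\cL(eZ'-Z'')$. But for $j\geq1$
$$
\deg\cN|_{C_j}\leq\deg\cL|_{C_j}+(e+1)\sum_{i<m}k_j(\alpha_i)-k_j(\alpha_m),
$$
and the right-hand side tends to $-\infty$ as $j\to+\infty$. This contradicts Lemma \ref{van} and proves the theorem.\hfill$\Box$

\medskip
Lemma \ref{van} also gives $H^0(W,\cL(-Z_\alpha))=0$. Let $D$ be the domain of Section 2.4, and let $g\in\cO(D)$ vanish on the preimage of $Z_\alpha$. Then all the Laurent coefficients of $g$ vanish on $Z_\alpha\times A$, and so they are zero. This proves Remark \ref{re1}(B).

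\section{Proof of Theorem \ref{te2}.}

{\bf 4.1. Proof of (a).} Consider the Stein space
$$
X:=\{(\xi,t)\in\Co^3\times\Delta\ :\ F_1(\xi)+tF_2(\xi)=0\}.
$$
Its subset $\{\xi\neq0\}$ is the complement of the zero section in the pullback of $\cO_{\Pj^2}(-1)$ to $N$, so it is smooth. The points with $\xi=0$ are singular. Thus $X$ is a hypersurface whose singular set has codimension two, and hence it is normal.

Let $D_0$ be the complement of the zero section in the pullback of $\cO_{\Pj^2}(-1)$ to $W$. Then $D:=D_0\times\Co^{n-3}$ is an infinite cyclic covering of the regular part of $X\times\Co^{n-3}$. The pullback of $\cO_{\Pj^2}(1)$ has degree $3$ on every $C_j$. So the assertion follows from Lemma \ref{disc} with $\hW=W$ and $A=\Co^{n-3}$.\hfill$\Box$

\medskip\noindent
{\bf 4.2. Proof of (b).} It suffices to construct $M$ for $n=2$. Indeed, if a meromorphic function on $M$ is a quotient of holomorphic functions on $M\times\Co^{n-2}$, then restriction to a suitable slice represents it as such a quotient on $M$. The surface below is an infinite version of the Danielewski surfaces, see [Fi]. As in the example of Forn\ae ss [F1], it contains a divergent sequence of discs whose boundaries lie in a compact set.

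For $k\geq1$ let $M_k$ be a copy of $\Co^2$ with coordinates $(\eta_k,w)$. Identify its subset $\{w\neq0\}$ with a fixed copy of $\Co\times\Co^*$, with coordinates $(z,w)$, by
$$
z=w^k+\eta_kw^{k+1}.
$$
Let $M:=\bigcup_kM_k$ and $E_k:=\{w=0\}\subset M_k$. We show that holomorphic functions separate the points of $M$ and give local coordinates. This will also show that $M$ is Hausdorff.

The functions $z$ and $w$ are holomorphic on $M$. The meromorphic function $u_k:=z/w^k$ equals $w^{l-k}(1+\eta_lw)$ on $M_l$. So it equals $1$ on $E_k$, vanishes on $E_l$ for $l>k$, and has a pole of order less than $k$ along $E_l$ for $l<k$. Define
$$
\beta_1:=1,\qquad\beta_{k+1}:=\beta_k^{2k}(1-u_k).
$$
By induction, $\beta_k$ is holomorphic on $M$, vanishes on $E_l$ for $l<k$, and equals $1$ on $E_l$ for $l\geq k$. Hence
$$
e_k:=\beta_k^{2k}u_k\qquad{\rm and}\qquad v_k:=e_k\,\frac{u_k-1}{w}
$$
are holomorphic on $M$. We have $e_k=1$ and $v_k=\eta_k$ on $E_k$, while $e_k=0$ on $E_l$ for $l\neq k$. Therefore the functions $z,w,e_k,v_k$, $k\geq1$, separate points and give local coordinates everywhere.

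The function $e_k/w$ has a simple pole along $E_k$ and no other poles. Let $K_k$ be the union, over $l<k$, of the closed bidiscs of radius $k$ about $0$ in $M_l$. This compact set does not meet $E_k$, and the interiors of the sets $K_k$ exhaust $M$. Choose $c_k>0$ such that $c_k|e_k/w|^{k^2}\leq2^{-k}$ on $K_k$. Then
$$
f:=\sum_{k=1}^{\infty}c_k\,(e_k/w)^{k^2}
$$
is meromorphic on $M$ and has a pole of order $k^2$ along $E_k$.

Suppose that $h$ and $hf$ are holomorphic on $M$. The restriction of $h$ to the line $\{\eta_k=0\}\subset M_k$ is an entire function of $w$ which vanishes to order at least $k^2$ at $0$. For $w\neq0$ it equals $h(w^k,w)$ in the coordinates $(z,w)$. Let $C$ be the maximum of $|h|$ on the torus $\{|z|=|w|=1\}$. By the Schwarz lemma,
$$
|h(w^k,w)|\leq C|w|^{k^2}=C|w^k|^{k},\qquad0<|w|<1,\quad k\geq1 .
$$
For each fixed $w$ with $0<|w|<1$, this shows that the entire function $z\mapsto h(z,w)$ vanishes to infinite order at $z=0$. Hence $h=0$, and so $f\notin{\cal Q}(M)$.\hfill$\Box$

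\end{document}
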